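# Near Optimal Distance Sensitivity Oracles in the CONGEST Model

Claude

*Autonomous unpublished manuscript*

## Abstract

In the distributed Distance Sensitivity Oracle (DSO) problem, a weighted directed network $G$ preprocesses itself so that, given vertices $x,y$ and an edge $e$, it can quickly report the distance from $x$ to $y$ avoiding $e$.

We give a randomized CONGEST algorithm that preprocesses in $\tilde O(n)$ rounds and answers any $k$ queries in $O(k+D)$ rounds. Here $n$ is the number of vertices, $D$ is the diameter of the communication network, and $\tilde O$ hides polylogarithmic factors. The best previous oracles needed either $\tilde O(n^{3/2})$ rounds of preprocessing for this query time, or $\tilde O(k\sqrt n+D)$ query rounds after $\tilde O(n)$ rounds of preprocessing.

For this query time, our preprocessing is unconditionally optimal up to polylogarithmic factors. The main tool is the weight function technique of Chechik and Magen.

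## 1 Introduction

In the Distance Sensitivity Oracle (DSO) problem, the input is a directed graph $G$ with non-negative edge weights. After a preprocessing phase, we must answer queries $(x,y,e)$ with $d(x,y,G-e)$, the distance from $x$ to $y$ once the edge $e$ is removed. The problem models a network that prepares for link failures in advance, so it is natural to ask that the network build and query the oracle by itself.

The sequential problem is well understood. Demetrescu, Thorup, Chowdhury and Ramachandran [6] gave an oracle of size $\tilde O(n^2)$ with constant query time. Bernstein and Karger [1] constructed such an oracle in $\tilde O(mn)$ time, where $m$ is the number of edges. For a single source in an unweighted directed graph, Chechik and Magen [4] computed all the answers in $\tilde O(m\sqrt n+n^2)$ time. See [10, 11] for recent work in that direction.

In the CONGEST model, weighted All Pairs Shortest Paths (APSP) takes $\tilde O(n)$ rounds, as shown by Bernstein and Nanongkai [2]. Edge failures were studied for a single source in undirected unweighted graphs by Ghaffari and Parter [8]. For a single pair $x,y$ they were studied by Manoharan and Ramachandran [15] and by Chang et al. [3].

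The study of distributed DSOs was initiated by Manoharan and Ramachandran [16]. They proved unconditional lower bounds and gave two oracles for weighted directed graphs. The first answers $k$ queries in $O(k+D)$ rounds, the time needed just to broadcast them, but its preprocessing takes $\tilde O(n^{3/2})$ rounds. The second preprocesses in $\tilde O(n)$ rounds, but needs $\tilde O(k\sqrt n+D)$ rounds for $k$ queries. To our knowledge these are the best known bounds. They leave open whether fast queries really require more preprocessing than APSP.

We show that they do not.

**Theorem 1.1.** *Let $G$ be a directed graph with non-negative integer weights bounded by a polynomial in $n$. There is a randomized CONGEST algorithm that preprocesses $G$ in $\tilde O(n)$ rounds and leaves a table of $O(n\log^2 n)$ words at each vertex. With high probability the preprocessing succeeds, and then every batch of $k$ queries is answered exactly in $O(k+D)$ rounds.*

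Section 7 shows that $n/\mathrm{polylog}(n)$ rounds of preprocessing are necessary for this query time. The problem is therefore settled up to polylogarithmic factors.

The construction of [1] does not directly give Theorem 1.1. For every pair of vertices it finds a *bottleneck* failure, by a binary search that compares tables belonging to different vertices. These lookups are cheap on a RAM, but in a network they would have to be routed between distant vertices.

We replace that step with the *weight functions* of Chechik and Magen [4]. A weight function summarizes the part of a path lying outside a subproblem by a starting cost at each vertex. It is allowed to be too optimistic, provided that adding one number, which depends on the failure, repairs it. Our observation is that all replacement paths that leave the shortest path tree early can be handled by $O(\log n)$ weight functions per subproblem, using polylogarithmically many shortest path computations per source. The remaining paths are handled by the sampled centers of [1].

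### 1.1 Rerouting and Vertex Failures

The same tables support a stronger query. Given $x$ and $e$, within $O(D+\log n)$ rounds *every* vertex $y$ learns $d(x,y,G-e)$ and its parent in a shortest path tree of $G-e$. This is shown in Section 6.

Vertex failures reduce to edge failures in the usual way. Split each vertex into an entry copy and an exit copy joined by an edge of weight $0$, and let the vertex simulate both copies.

## 2 Preliminaries

The graph $G=(V,E)$ is simple and has weight $\omega(e)$ on edge $e$. Each vertex has a unique identifier and knows $n$, a polynomial bound on the weights, and its incident edges.

Communication takes place in synchronous rounds on the underlying undirected graph, which is connected and has hop diameter $D$. In each round, $O(1)$ words of $O(\log n)$ bits may cross each link in each direction. A queried failure is hypothetical, so all links continue to carry messages. Each query is initially held by some vertex, and its answer must reach all vertices.

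Any $k$ words, held by arbitrary vertices, can be broadcast in $O(k+D)$ rounds [17]. "With high probability" (w.h.p.) means with probability at least $1-n^{-C}$, for an arbitrary constant $C$. A minimum over the empty set is $\infty$. We write $G[U]$ for the subgraph induced by $U$.

We replace each weight $\omega(e)$ by $n\omega(e)+1$. The original distances in $G$ and in $G-e$ are recovered by dividing by $n$ and rounding down. From now on all weights are positive, and **all shortest paths between two given vertices have the same number of edges**.

**Definition 2.1 (Weight function).** Let $H$ be a directed graph with non-negative edge lengths $\ell$. A *weight function* assigns to each vertex a value in $\mathbb N\cup\{\infty\}$. For a weight function $w$, define
$$d_\ell(w,z,H)=\min\{\,w(z_0)+\ell(Q) : Q\text{ is a path in }H\text{ from some vertex }z_0\text{ to }z\,\}.$$
The path may consist of $z$ alone.

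The next two lemmas follow from known techniques. We prove them in the Appendix.

**Lemma 2.1 (Distance Lemma).** *Let $H$ be a subgraph of $G$ with non-negative integer lengths $\ell$, and let $w$ be a weight function. Suppose that these are known locally and that all finite values are bounded by a known polynomial in $n$. Then a deterministic algorithm lets every vertex $z$ of $H$ learn $d_\ell(w,z,H)$ in $O(n\log^3n)$ rounds, with $O(\log^2n)$ messages per link.*

**Lemma 2.2 (Scheduling Lemma).** *Consider $N\le n^{O(1)}$ independent deterministic tasks, whose list is known to all vertices. Suppose that each runs for at most $\tau\le n^{O(1)}$ rounds and sends at most $\kappa$ messages per link. Then w.h.p. all of them can be completed in $O((N+\tau)(\kappa+\log n)+D)$ rounds.*

### 2.1 Delays

For a source $x$, let $T^x$ be a shortest path tree spanning the vertices reachable from $x$. Let $T^x_v$ be the vertex set of the subtree of $v$. For $v\neq x$, let $e_v$ be the tree edge entering $v$. When the source is fixed, we omit the superscript and ignore the unreachable vertices.

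The *reduced length* of an edge is
$$\ell(u,z)=d(x,u)+\omega(u,z)-d(x,z).$$
It is non-negative, and it is zero on tree edges. The *delay* of $z$ under the failure of $e_v$ is
$$\delta_v(z)=d(x,z,G-e_v)-d(x,z).$$
Equivalently, $\delta_v(z)$ is the $\ell$-distance from $x$ to $z$ in $G-e_v$.

**Observation 2.1.** *Let $v\ne x$.*

1. *If $z\notin T_v$, then $\delta_v(z)=0$.*
2. *For every edge $(u,z)\ne e_v$, we have $\delta_v(z)\le\delta_v(u)+\ell(u,z)$.*
3. *If $y\in T_v$, then $\delta_v(y)$ is the minimum of $\ell(u,z)+\ell(Q)$, taken over the edges $(u,z)\ne e_v$ with $u\notin T_v$ and $z\in T_v$, and over the paths $Q$ from $z$ to $y$ in $G[T_v]$.*

*Proof.* In (1), the tree path to $z$ avoids $e_v$. Part (2) is the triangle inequality. In (3), prepending the tree path to $u$ turns any candidate into a path from $x$ that avoids $e_v$ and has the stated length. Conversely, cutting a shortest such path at its last vertex outside $T_v$ gives a candidate that is no longer. ∎

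## 3 Overview

Fix a source $x$, a failed tree edge $e_v$ and a destination $y\in T_v$. All other queries have the answer $d(x,y)$.

Suppose that the depth of $v$ lies in $[2^j,2^{j+1})$. The ancestor $r$ of $v$ at depth $2^j-1$ is called the *anchor* of $v$. By Observation 2.1, a replacement path follows the tree to some vertex $u\notin T_v$, crosses into $T_v$, and stays there. We distinguish two cases according to the location of $u$.

### 3.1 Algorithm Overview

**First case: $u$ is in $T_r$.** The replacement path then contains all $2^j$ vertices of the tree path from $x$ to $r$. One of them, $c$, belongs to a random set of $\tilde O(n/2^j)$ centers. The answer is $d(x,c)+d(c,y,G-e_v)$, and $e_v$ is fewer than $2^{j+1}$ hops from $c$.

As in [6, 1], one shortest path computation handles all the failures at a given depth of $T^c$. So $\tilde O(n/2^j)\cdot2^{j+1}=\tilde O(n)$ computations suffice for each $j$.

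**Second case: $u$ is outside $T_r$.** The cost of entering $T_r$ from outside does not depend on which edge below $r$ has failed. It is therefore a single weight function. What remains is to follow the path inside $T_v$, for all $v$ at once.

We split the tree into vertical paths called *chains* and recurse on each chain by halving it. A subproblem consists of a block of the chain together with the subtrees hanging from it. If the failure is in the lower half of the block, the path never visits the upper half, and we simply restrict the weight functions.

Suppose that both the failure and the destination are in the upper half. We compute distances with all chain edges of the upper half removed, which is valid for every failure there. The path now has one of three forms.

**Case 2.1:** It uses no removed edge. The new distances already account for it.

**Case 2.2:** It uses a removed edge and afterwards stays in the upper half. We pass the new distances to the recursion *in place of* the old weight function. The number of functions does not change.

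**Case 2.3:** It uses a removed edge and later visits the lower half. At the removed edge it is already on the chain below the failure, and from there the entire lower half is reachable at reduced cost zero. We add one new weight function, the cost of stepping from the lower half into the upper half. This function ignores the cost of getting past the failure, so we record that cost separately as an *offset*.

Cases 2.2 and 2.3 adapt Cases 4.2 and 4.1 of [4]. The recursion in [4] must also handle paths that reach the failure's vicinity along the tree. That requires pivots and $\tilde O(\sqrt n)$ weight functions, and it relies on the graph being unweighted. Our first case has already disposed of such paths, so $O(\log n)$ functions suffice, for arbitrary weights.

### 3.2 Running Time Analysis

Altogether we perform $\tilde O(n)$ shortest path computations, and everything else is communication along tree edges or between neighbors. Each computation places a polylogarithmic load on every link. Random delays then let them all run together in $\tilde O(n)$ rounds.

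### 3.3 Going From $O(k\log n+D)$ to $O(k+D)$

As described so far, a query would combine $O(\log n)$ offsets stored at $v$ with $O(\log n)$ distances stored at $y$. However, offsets only increase as the failure moves down the chain. We show that it is enough to use the offsets of the *midpoint* of the block that separates $v$ from $y$. These do not depend on $v$, so they can be combined with the distances in advance. A query then reads $O(1)$ words.

## 4 An $\tilde O(n)$ Round Algorithm for DSO in Weighted Directed Graphs

This section specifies what is computed. Section 6 gives the distributed implementation.

**Step 1: Sampling the centers.** For each $0\le j\le\lfloor\log_2n\rfloor$, every vertex joins $C_j$ independently with probability $\min\{1,\gamma\ln n/2^j\}$, where $\gamma$ is a sufficiently large constant.

**Step 2: Trees, bands and chains.** For every source $x$, compute the distances from $x$ and the tree $T=T^x$, breaking ties by identifiers.

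The *band* of $v\ne x$ is the integer $j$ for which the depth of $v$ lies in $[2^j,2^{j+1})$. The *anchor* of $v$ is its ancestor at depth $2^j-1$. The *center* of $v$ is the topmost vertex of $C_j$ on the tree path from $x$ to $v$.

Each non-leaf marks the edge to a child with a largest subtree [19]. A *chain* is a maximal path of marked edges whose vertices lie in one band. It may be a single vertex. The chains partition $V(T)\setminus\{x\}$, and all vertices of a chain have the same anchor.

**Step 3: The recursion on a chain.** This step is performed for every source and every chain. Let the chain be $h_1,\dots,h_L$ from top to bottom, and let $r$ be its anchor. Write $e_i=e_{h_i}$ and $\delta_i=\delta_{h_i}$.

The *position* $p(z)$ of a vertex $z\in T_{h_1}$ is the largest $i$ such that $z\in T_{h_i}$. Thus $T_{h_i}=\{z:p(z)\ge i\}$. For an interval $I$ of positions, let $K_I=\{z:p(z)\in I\}$.

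Each recursive call receives an interval $I=[a,b]$, called a *block*, and a set $F_I$ of pairs $(w,\lambda)$. In each pair, $w$ is a weight function on $K_I$, and $\lambda:I\to\mathbb N\cup\{\infty\}$ gives its *offsets*. The root block $[1,L]$ receives the single pair $(w_0,0)$, where
$$w_0(z)=\min\{\ell(u,z):(u,z)\in E,\ u\notin T_r\}.$$

*Computing the results.* Let $m=\lfloor(a+b)/2\rfloor$ be the *midpoint* of $I$, and let
$$H_I=G[K_I]-\{e_a,\dots,e_m\}.$$
For every $(w,\lambda)\in F_I$, compute $\bar w(z)=d_\ell(w,z,H_I)$ for all $z\in K_I$. Then set
$$A_I(z)=\min_{(w,\lambda)\in F_I}\big(\lambda(m)+\bar w(z)\big)\qquad(z\in K_I),$$
$$M_I(i)=\min_{i\le q\le m}A_I(h_q)\qquad(a\le i\le m).$$
The vertex $z$ stores $A_I(z)$, and $h_i$ stores $M_I(i)$.

*Defining the recursive input.* If $a=b$, stop. Otherwise recurse on the upper half $I'=[a,m]$ and the lower half $I''=[m+1,b]$.

- The lower half receives the restriction of $(w,\lambda)$ for every $(w,\lambda)\in F_I$.
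- The upper half receives the restriction of $(\bar w,\lambda)$ for every $(w,\lambda)\in F_I$. It also receives one new pair $(w^*,\lambda^*)$, where
$$w^*(z)=\min\{\ell(u,z):(u,z)\in E,\ u\in K_{I''}\},$$
$$\lambda^*(i)=\min_{(w,\lambda)\in F_I}\Big(\lambda(i)+\min_{i\le q\le m}\bar w(h_q)\Big).$$

**Step 4: The center tables.** This step is performed for every $j$, every $c\in C_j$ and every $1\le g<2^{j+1}$. It uses the tree and the reduced lengths of the source $c$.

Let $H$ be the disjoint union of the graphs $G[T^c_v]$ over the vertices $v$ of depth $g$. For $z\in T^c_v$, let $w(z)$ be the minimum of $\ell(u,z)$ over the edges $(u,z)\ne e_v$ with $u\notin T^c_v$. Every vertex $y$ of $H$ stores
$$\mathrm{Tab}(c,g,y)=d(c,y)+d_\ell(w,y,H).$$

**Step 5: Answering a query $(x,y,e)$.** Let $v$ be the head of $e$. If $e$ is not an edge of $T^x$, or if $y\notin T^x_v$, return $d(x,y)$. Otherwise compute two estimates.

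Let $c$ be the center of $v$ in $T^x$. If $e$ is an edge of $T^c$ and $y\in T^c_v$, let $g$ be the depth of $v$ in $T^c$ and set
$$\mathrm{Center}=d(x,c)+\mathrm{Tab}(c,g,y).$$
Otherwise set $\mathrm{Center}=d(x,c)+d(c,y)$.

Next, let $v=h_i$ on its chain in $T^x$, and let $I$ be the smallest block that contains both $i$ and $p(y)$. Set
$$\mathrm{Chain}=d(x,y)+\min\{A_I(y),\,M_I(i)\}.$$

Return $\min\{\mathrm{Center},\mathrm{Chain}\}$.

The midpoint $m$ of this block satisfies
$$i\le m\le p(y),\tag{1}$$
so $M_I(i)$ is defined. Indeed, $i\le p(y)$ because $y\in T_{h_i}$. If $i=p(y)$, the block is a singleton. Otherwise $i$ and $p(y)$ lie in different halves of it.

## 5 Proof of Correctness

Following [4], we call an answer *complete* if it is at least the true distance, and *sound* if it is at most the true distance. When Step 5 returns $d(x,y)$, the tree path to $y$ survives or $y$ is unreachable, so the answer is correct. It remains to consider queries with $e=e_v$ and $y\in T^x_v$.

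### 5.1 The Center Value

**Claim 5.1.** *W.h.p., for every source $x$ and every $v\ne x$ in $T^x$, the center of $v$ exists and lies on the tree path from $x$ to the anchor of $v$. Moreover, $|C_j|=O(n\log n/2^j)$ for all $j$.*

*Proof.* The trees do not depend on the samples. If $v$ has band $j$, the path to its anchor has $2^j$ vertices, so it misses $C_j$ with probability at most $n^{-\gamma}$. Take a union bound over the pairs $x,v$. The size bound follows from a Chernoff bound, since $2^j\le n$. ∎

We assume from now on that this event holds.

**Claim 5.2.** $\mathrm{Center}=d(x,c)+d(c,y,G-e)$.

*Proof.* If $e$ is not an edge of $T^c$, or if $y\notin T^c_v$, then $d(c,y,G-e)=d(c,y)$.

Otherwise, let $j$ be the band of $v$ in $T^x$. The path from $c$ to $v$ in $T^x$ is a shortest path with fewer than $2^{j+1}$ edges. All shortest paths from $c$ to $v$ have the same number of edges, so $1\le g<2^{j+1}$. Hence Step 4 computed $\mathrm{Tab}(c,g,y)$. By Observation 2.1(3), applied to the source $c$, this value is $d(c,y,G-e)$. ∎

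### 5.2 Proof of Completeness

Fix a source and a chain. Call a pair $(w,\lambda)$ *safe* for a block $I$ if $\lambda$ is non-decreasing on $I$ and
$$\delta_i(z)\le\lambda(i)+w(z)\qquad\text{for all }i\in I\text{ and }z\in K_I.$$

**Claim 5.3.** *Let $I=[a,b]$ be a block with midpoint $m$. Every pair $(w,\lambda)\in F_I$ is safe for $I$, and it satisfies*
$$\delta_i(z)\le\lambda(i)+\bar w(z)\qquad\text{for all }a\le i\le m\text{ and }z\in K_I.\tag{2}$$

*Proof.* First, safety implies (2). For $a\le i\le m$, the graph $H_I$ does not contain $e_i$. We can therefore apply safety at the first vertex of a path attaining $\bar w(z)$, and then apply Observation 2.1(2) along the path.

We prove safety by induction from the root block. Consider an edge $(u,z)$ with $u\notin T_r$. Since $r$ is a proper ancestor of $h_i$, we have $\delta_i(u)=0$. Both ends of $e_i$ lie in $T_r$, so $(u,z)\ne e_i$. Hence $\delta_i(z)\le\ell(u,z)$, and the pair $(w_0,0)$ is safe.

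Now suppose that all pairs in $F_I$ are safe. The pairs given to the lower half are restrictions of safe pairs. The pairs $(\bar w,\lambda)$ given to the upper half are safe by (2).

It remains to check $(w^*,\lambda^*)$. Each $\lambda$ is non-decreasing, and the range $i\le q\le m$ shrinks as $i$ grows, so $\lambda^*$ is non-decreasing. Let $i\le q\le m$ and $u\in K_{I''}$. The tree path from $h_q$ to $u$ has reduced length zero and avoids $e_i$. By (2), every pair $(w,\lambda)\in F_I$ satisfies
$$\delta_i(u)\le\delta_i(h_q)\le\lambda(i)+\bar w(h_q).$$
Thus $\delta_i(u)\le\lambda^*(i)$. The tail of $e_i$ is not in $K_{I''}$, so every edge $(u,z)$ differs from $e_i$ and gives $\delta_i(z)\le\lambda^*(i)+\ell(u,z)$. Minimizing over $u$ proves safety. ∎

**Claim 5.4.** *The answer of Step 5 is complete.*

*Proof.* The center $c$ is a proper ancestor of $v$, so the tree path from $x$ to $c$ avoids $e$. By Claim 5.2, $\mathrm{Center}\ge d(x,y,G-e)$.

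Let $I$ be the block chosen in Step 5. By (1) we have $i\le m$, so $\lambda(i)\le\lambda(m)$ for every pair in $F_I$. Together with (2), this gives
$$\delta_i(z)\le A_I(z)\qquad\text{for all }z\in K_I.$$
In particular $\delta_i(y)\le A_I(y)$.

Now let $i\le q\le m$. Since $q\le p(y)$, the vertex $h_q$ is an ancestor of $y$, and the tree path between them avoids $e_i$. Hence $\delta_i(y)\le\delta_i(h_q)\le A_I(h_q)$, and so $\delta_i(y)\le M_I(i)$. It follows that $\mathrm{Chain}\ge d(x,y,G-e)$. ∎

### 5.3 Proof of Soundness

For positions $i\le s$, define
$$G_{i,s}=G[T_{h_i}]-\{e_{i+1},\dots,e_s\}.$$
This graph contains no edge $e_q$ with $q\le s$, because for $q\le i$ the tail of $e_q$ is outside $T_{h_i}$. We write $G_{i,s}[K_I]$ for its subgraph induced by the vertices that lie in $K_I$.

Fix $i\le s$ and a vertex $z\in T_{h_i}$. For each block $I$ that contains $i$, $s$ and $p(z)$, define
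$$\Phi_I=\min_{(w,\lambda)\in F_I}\Big(\lambda(s)+d_\ell\big(w,z,G_{i,s}[K_I]\big)\Big).$$
The next claim says that the recursion never loses a path.

**Claim 5.5.** *If a half $J$ of the block $I$ contains $i$, $s$ and $p(z)$, then $\Phi_J\le\Phi_I$.*

*Proof.* Suppose that $J$ is the lower half. Then $K_I\cap T_{h_i}\subseteq K_J$, so $G_{i,s}[K_I]=G_{i,s}[K_J]$. The pairs of $J$ are restrictions of those of $I$, and hence $\Phi_J=\Phi_I$.

Suppose that $J$ is the upper half $[a,m]$, and let $I''$ be the lower half. We may assume that $\Phi_I$ is finite. Choose a pair $(w,\lambda)\in F_I$ and a path $Q$ from $z_0$ to $z$ in $G_{i,s}[K_I]$ such that
$$\Phi_I=\lambda(s)+w(z_0)+\ell(Q).$$

*Case 1: $Q$ uses none of $e_a,\dots,e_m$.* Then $Q$ lies in $H_I$, so $\bar w(z)\le w(z_0)+\ell(Q)$. The pair $(\bar w,\lambda)\in F_J$ and the one-vertex path at $z$ give $\Phi_J\le\Phi_I$.

In the other two cases, let $e_q$ be the first of these edges on $Q$, and let $t=h_{q-1}$ be its tail. Since $Q$ lies in $G_{i,s}$, we have $s\le q-1<m$. The prefix $Q[z_0,t]$ lies in $H_I$, so
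$$\bar w(t)\le w(z_0)+\ell(Q[z_0,t]).\tag{3}$$

*Case 2: $Q[t,z]$ avoids $K_{I''}$.* Then $Q[t,z]$ is a path in $G_{i,s}[K_J]$. By (3), the pair $(\bar w,\lambda)$ gives
$$\Phi_J\le\lambda(s)+\bar w(t)+\ell(Q[t,z])\le\Phi_I.$$

*Case 3: $Q[t,z]$ visits $K_{I''}$.* Let $u$ be its last vertex in $K_{I''}$. Since $z\in K_J$, some vertex $u'$ follows $u$, and $Q[u',z]$ is a path in $G_{i,s}[K_J]$. By definition, $w^*(u')\le\ell(u,u')$. Also $\lambda^*(s)\le\lambda(s)+\bar w(t)$, because $s\le q-1\le m$. The pair $(w^*,\lambda^*)$ and (3) give
$$\Phi_J\le\lambda(s)+w(z_0)+\ell(Q[z_0,t])+\ell(u,u')+\ell(Q[u',z])\le\Phi_I.$$
The last inequality holds because the omitted subpath $Q[t,u]$ has non-negative length. ∎

**Claim 5.6.** *Let $I=[a,b]$ be a block with midpoint $m$, let $a\le i\le m$, and let $z\in K_I\cap T_{h_i}$. Then $A_I(z)\le d_\ell(w_0,z,G_{i,m})$.*

*Proof.* Take $s=m$. The graph $G_{i,m}[K_I]$ is a subgraph of $H_I$, so $A_I(z)\le\Phi_I$. Every block on the recursion path from the root to $I$ contains $i$, $m$ and $p(z)$. Applying Claim 5.5 along this path gives
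$$\Phi_I\le\Phi_{[1,L]}=d_\ell(w_0,z,G_{i,m}).\qquad∎$$

**Claim 5.7.** *The answer of Step 5 is sound.*

*Proof.* Let $v=h_i$, and let $r$ be its anchor. We may assume that $\delta_i(y)$ is finite. By Observation 2.1(3), there are an edge $(u,z)\ne e$ with $u\notin T_v$ and a path $Q$ from $z$ to $y$ in $G[T_v]$ such that
$$\delta_i(y)=\ell(u,z)+\ell(Q).$$

*Case 1: $u\in T_r$.* The tree path to $u$, followed by $(u,z)$ and $Q$, is a shortest path from $x$ to $y$ in $G-e$. It contains the tree path to $r$, so by Claim 5.1 it contains $c$. Its length is therefore at least $d(x,c)+d(c,y,G-e)$, which equals $\mathrm{Center}$ by Claim 5.2.

*Case 2: $u\notin T_r$.* Then $w_0(z)+\ell(Q)\le\delta_i(y)$. Let $I$ be the block chosen in Step 5, and let $m$ be its midpoint.

If $Q$ uses none of $e_{i+1},\dots,e_m$, then it is a path in $G_{i,m}$. Claim 5.6 gives $A_I(y)\le\delta_i(y)$.

Otherwise, let $e_q$ be the first of these edges on $Q$. The prefix $Q[z,h_{q-1}]$ lies in $G_{i,m}$, and $i\le q-1<m$. Claim 5.6, applied to $h_{q-1}$, gives
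$$M_I(i)\le A_I(h_{q-1})\le w_0(z)+\ell(Q[z,h_{q-1}])\le\delta_i(y).$$

Either way, $\mathrm{Chain}\le d(x,y)+\delta_i(y)=d(x,y,G-e)$. ∎

Claims 5.4 and 5.7 show that, on the event of Claim 5.1, all queries are answered exactly.

## 6 Running Time Analysis

We use three operations.

- A *distance computation* is one call to Lemma 2.1.
- An *exchange* sends $O(1)$ words between each pair of neighbors.
- A *sweep* passes $O(1)$ words along each edge of a rooted forest, either from the leaves upward or from the roots downward. It takes $O(n)$ rounds.

Each operation is allotted its worst-case number of rounds, so no termination detection is needed within a task.

**Claim 6.1.** *For one source, Steps 2 and 3 can be carried out with polylogarithmically many operations. They leave $O(\log^2n)$ words at each vertex.*

*Proof.* **Step 2.** One distance computation, with starting cost $0$ at $x$ and $\infty$ elsewhere, gives the distances from $x$. After an exchange, every vertex knows the reduced lengths of its edges. It chooses as its parent the smallest in-neighbor joined to it by an edge of reduced length zero, and informs that neighbor. Since the weights are positive, this defines a tree.

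Sweeps give the depths, subtree sizes, chains and chain lengths. Using $O(\log n)$ further downward sweeps, every vertex learns, for each $j$, its ancestor at depth $2^j-1$ and its topmost ancestor in $C_j$, together with the distance of the latter from $x$.

A tree path from $x$ contains at most $\log_2n$ unmarked edges and meets $O(\log n)$ bands. It therefore meets $O(\log n)$ chains. Define the *rank* of a chain as the number of other chains that meet the tree path to its top vertex. There are $O(\log n)$ ranks, and the top vertices of chains of equal rank have disjoint subtrees.

With one downward sweep per rank, each vertex learns, for every chain that meets its tree path, the chain's name, band and length, and its own position on that chain. We call these its *chain records*. Neighbors exchange their chain records and their ancestors at the depths $2^j-1$. Each vertex can now evaluate $w_0$ locally for each of its chains.

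**Step 3.** We process all chains of one rank together, one level of the recursion at a time. There are $O(\log n)$ levels. The sets $K_I$ at one level are disjoint, and each vertex determines its block from its chain record. A block has at most one more pair than its parent, so $|F_I|=O(\log n)$.

The value $w(z)$ is held by $z$, and the offset $\lambda(i)$ is held by $h_i$. One level is processed as follows.

1. The functions $\bar w$ take $O(\log n)$ distance computations on the disjoint union of the graphs $H_I$. The $f$-th computation uses the $f$-th pair of every block.
2. The set $K_I$ induces a subtree of $T$. So $h_m$ distributes its offsets throughout $K_I$ in $O(\log n)$ sweeps, and each vertex $z$ computes $A_I(z)$.
3. The minima over $i\le q\le m$ that appear in $M_I(i)$ and $\lambda^*(i)$ take $O(\log n)$ upward sweeps along the chain.
4. The function $w^*$ is computed locally from the neighbors' chain records.

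Every finite value is a sum of $O(n\log^2n)$ reduced edge lengths, so it is polynomially bounded. At the end, each vertex keeps its distance, depth, parent, center data and chain records, together with $O(1)$ values per rank and level. ∎

### 6.1 Running Time Analysis of the Oracle

**Preprocessing.** The vertices sample the sets $C_j$ and broadcast them, along with all identifiers. This takes $\tilde O(n)$ rounds, since $D<n$.

By Claim 6.1 and Lemma 2.1, Steps 2 and 3 consist of $n$ deterministic tasks, one per source. Each takes $\tilde O(n)$ rounds and sends $\tilde O(1)$ messages per link. By Lemma 2.2, all of them finish within $\tilde O(n)$ rounds.

Step 4 runs afterwards, with one task per triple $(j,c,g)$. In this task, a sweep tells each vertex its ancestor at depth $g$ in $T^c$, and an exchange determines $H$ and $w$. One distance computation completes the task. By Claim 5.1, the number of tasks is
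$$\sum_j|C_j|\,2^{j+1}=O(n\log^2n).$$
Lemma 2.2 again gives $\tilde O(n)$ rounds. Each task leaves $O(1)$ words at each vertex, so the tables have $O(n\log^2n)$ words per vertex.

**Queries.** After the query $(x,y,e)$ is broadcast, three further broadcasts of $O(1)$ words answer it.

1. The head $v$ of $e$ announces whether $e$ is an edge of $T^x$. If so, it also announces its chain and position in $T^x$, its center $c$, and $d(x,c)$. It then announces whether $e$ is an edge of $T^c$ and, if so, its chain, position and depth in $T^c$.
2. From its chain records, $y$ decides whether $y\in T^x_v$ and whether $y\in T^c_v$. It belongs to such a subtree exactly when it has a record of the announced chain with at least the announced position. In the trivial case, $y$ announces the answer $d(x,y)$. Otherwise it announces $\mathrm{Center}$, $d(x,y)$, $p(y)$ and $A_I(y)$.
3. The vertex $v$ determines $I$ from $p(y)$, looks up $M_I(i)$, and announces the answer.

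For $k$ queries, each stage is a broadcast of $O(k)$ words, so the total is $O(k+D)$ rounds. This proves Theorem 1.1. ∎

For the rerouting query of Section 1.1, $v$ adds all its $O(\log n)$ values $M_I(i)$ for the source $x$ to the first broadcast. Every vertex $y$ can then evaluate Step 5 by itself. After one exchange, each reachable vertex $y\neq x$ chooses as its parent the tail of an incoming edge, other than $e$, that attains its new distance.

## 7 Lower Bound on the Preprocessing Time

Lower bounds of the following kind were proved in [16]. The network and the simulation argument come from Das Sarma et al. [5]. We claim no novelty here, and include a proof of the exact statement that complements Theorem 1.1.

**Theorem 7.1.** *Fix a constant $c\ge0$. Suppose that a randomized CONGEST oracle answers any batch of $k$ queries in $O((k+D)\log^cn)$ rounds, with success probability at least $2/3$. Then its preprocessing takes $\Omega(n/\log^{c+3}n)$ rounds on some unweighted directed graphs with $D=O(\log n)$.*

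*Proof.* Let $N$ be a power of two, let $\Gamma=\lceil\log^{c+3}N\rceil$, and let $k=\lfloor N/\log^{c+1}N\rfloor$. Alice and Bob hold matrices $X,Y\in\{0,1\}^{k\times\Gamma}$. Deciding whether $X_{ij}=Y_{ij}=1$ for some $i,j$ requires $\Omega(k\Gamma)$ bits of communication, even with shared randomness and error $1/3$ [12].

Take $\Gamma$ directed paths with $N$ vertices each, and a complete binary tree with leaves $z_1,\dots,z_N$ whose edges point toward the root. The $t$-th vertex of each path has an edge to $z_t$. For $1\le i\le k$, add a vertex $x_i$ with an edge to $z_1$ and a vertex $y_i$ with an edge to $z_N$. Add an edge from $x_i$ to the start of path $j$ when $X_{ij}=1$, and an edge from the end of path $j$ to $y_i$ when $Y_{ij}=1$.

This graph has $n=\Theta(\Gamma N)$ vertices, and $D=O(\log n)$. Let $e$ be any tree edge. The answer to $(x_i,y_i,e)$ is finite exactly when $X_{ij}=Y_{ij}=1$ for some $j$. So these $k$ queries solve the communication problem.

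Assign each vertex a column. The leaf $z_t$ and the $t$-th vertex of each path are in column $t$. Each $x_i$ is in column $1$, and each $y_i$ is in column $N$. An internal tree vertex is in the column of its leftmost leaf. Only tree edges join columns that differ by more than one, and at most $\log_2N$ tree edges cross any boundary between consecutive columns.

After $t$ rounds, Alice knows the states of the vertices in columns at most $N-1-t$, and Bob knows those in columns at least $t+2$. This holds for $t=0$. For $t<N/2$, the only messages that either player lacks for the next round travel on $O(\log n)$ tree edges, and the other player knows them. So $\tau\le N/2$ rounds can be simulated with $O(\tau\log^2n)$ bits, and Bob knows the outputs of the vertices $y_i$.

Preprocessing and querying together therefore take at least
$$\min\{N/2,\ \Omega(k\Gamma/\log^2n)\}=\Omega(N)$$
rounds. The queries take only $O(N/\log N)$ rounds. Hence the preprocessing takes $\Omega(N)=\Omega(n/\log^{c+3}n)$ rounds. ∎

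## Appendix

### Proof of the Distance Lemma

Shortest paths with polylogarithmic congestion were obtained by Ghaffari and Trygub [9]. We need directed edges and zero lengths, so we give a direct proof. It combines the reweighting of Klein and Subramanian [13] with the smoothing of Rozhoň et al. [18].

Let $R\ge2$ be a polynomially bounded power of two that exceeds every finite value of $d_\ell(w,\cdot,H)$. Replace $w$ by $\min\{w,R\}$, so that an output of $R$ stands for $\infty$. Write $d(z)=d_\ell(w,z,H)$, and let $\ell^*(u,z)$ be the $\ell$-distance in $H$.

**Halving the distances.** It suffices to compute an integer function $\varphi$ such that
$$d/2\le\varphi\le w,\qquad\varphi(z)\le\varphi(u)+\ell(u,z)\quad\text{for every edge }(u,z)\text{ of }H.\tag{4}$$
Given $\varphi$, replace $\ell(u,z)$ by $\ell(u,z)+\varphi(u)-\varphi(z)$, and replace $w$ by $w-\varphi$. Both remain non-negative integers, and the distances become $d-\varphi\le d/2$. After $\log_2R+1$ repetitions all distances are zero, so the original distances are the sums of the functions $\varphi$. No length grows by more than $R$ in total.

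**Smoothing.** Let $S=2\log_2R+2$, let $\varepsilon=1/S$, and let $\Delta_i=R/2^i$. Note that $\Delta_S<\varepsilon$. We compute functions $\pi_0,\dots,\pi_S$, whose values are multiples of $\varepsilon$, such that
$$d\le\pi_i\le w,\qquad\pi_i(z)\le\pi_i(u)+(1+i\varepsilon)\,\ell^*(u,z)+\Delta_i\quad\text{for all }u,z.\tag{5}$$
The function $\pi_0=w$ satisfies (5).

For $i=S$ and an edge $(u,z)$, the quantity $\pi_S(z)-\pi_S(u)-2\ell(u,z)$ is a multiple of $\varepsilon$ that is smaller than $\varepsilon$. It is therefore at most zero, and $\varphi=\lceil\pi_S/2\rceil$ satisfies (4).

To pass from $i$ to $i+1$, write $\pi=\pi_i$, $\Delta=\Delta_i$ and $\mu=1+(i+1)\varepsilon\le2$. Define
$$\Psi(z)=\min_u\big(\pi(u)+\mu\,\ell^*(u,z)\big).$$
This is a multiple of $\varepsilon$. It satisfies $d\le\Psi\le\pi$ and $\Psi(z)\le\Psi(u)+\mu\,\ell^*(u,z)$.

Below we compute a function $\widetilde\Psi$ with $\Psi\le\widetilde\Psi\le\Psi+\Delta/2$. Let $\pi_{i+1}$ be $\min\{\pi,\widetilde\Psi\}$ rounded down to a multiple of $\varepsilon$. Then $\Psi\le\pi_{i+1}\le\Psi+\Delta_{i+1}$ and $\pi_{i+1}\le\pi$, which gives (5) for $i+1$.

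**Computing $\widetilde\Psi$.** Let $u$ attain the minimum in $\Psi(z)$, and put $\Lambda=\ell^*(u,z)$. By (5),
$$\pi(u)+\mu\Lambda\le\pi(z)\le\pi(u)+(\mu-\varepsilon)\Lambda+\Delta,$$
so $\Lambda\le S\Delta$. Let $t$ be a vertex on a shortest path from $u$ to $z$. Applying (5) to the pairs $(u,t)$ and $(t,z)$, and using $\pi(u)\le\pi(z)$, we obtain
$$|\pi(t)-\pi(z)|\le2\Lambda+\Delta\le B,\qquad\text{where }B=3S\Delta.$$

For each integer $g$, let $V_g=\{t:(g-1)B\le\pi(t)<(g+2)B\}$. If $\lfloor\pi(z)/B\rfloor=g$, then the whole path from $u$ to $z$ lies in $V_g$.

Neighbors first exchange their values of $\pi$. We then run the following flood in $H[V_g]$, with $\eta=\Delta/(2n)$. Every vertex fires exactly once, at the earliest time given by these two rules:

- A vertex $t$ fires no later than round $\lceil(\pi(t)-(g-1)B)/\eta\rceil$.
- When $t$ fires, it sends a message along each outgoing edge $(t,t')$. Then $t'$ fires no later than $\lfloor\mu\,\ell(t,t')/\eta\rfloor+1$ rounds afterwards.

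A vertex $z$ with $\lfloor\pi(z)/B\rfloor=g$ that fires in round $\rho$ sets $\widetilde\Psi(z)=(g-1)B+\eta\rho$. Every term was rounded up, so $\widetilde\Psi(z)\ge\Psi(z)$. On the optimal path, at most $n$ terms were rounded, each by at most $\eta$. Hence $\widetilde\Psi(z)\le\Psi(z)+\Delta/2$.

The flood ends within $\lceil3B/\eta\rceil=O(nS)$ rounds. The sets $V_g$ with the same value of $g\bmod3$ are disjoint, so three stages handle all $g$, with $O(1)$ messages per link.

There are $O(\log n)$ halvings, each with $S=O(\log n)$ smoothing steps. The total is $O(n\log^3n)$ rounds and $O(\log^2n)$ messages per link. ∎

### Proof of the Scheduling Lemma

This is the random delay technique of [14, 7]. One vertex chooses for each task an independent uniform starting time in $\{1,\dots,N\}$. It broadcasts these times in $O(N+D)$ rounds.

The messages of a task, counted from its own start, do not depend on the starting times. So a given task uses a given link, in a given direction and a given round, with probability at most $\kappa/N$. These events are independent across tasks.

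By a Chernoff bound and a union bound, w.h.p. every link carries $O(\kappa+\log n)$ messages in each of the $N+\tau$ rounds of the combined schedule. We simulate each such round by $O(\kappa+\log n)$ actual rounds, tagging every message with the name of its task. ∎
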